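\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainthm}{Theorem \ref{S: Main}}
\newtheorem*{basisthm}{Theorem \ref{S: Basis}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Laby}{\mathfrak{Laby}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bas}[1]{\langle #1\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ce}{cr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\De}{\lozenge}

\title{A THREAD THROUGH \\ THE LABYRINTH CATEGORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}\small
\emph{Daedalus ipse dolos tecti ambagesque resolvit,}\\
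\emph{caeca regens filo vestigia.}\\[.5ex]
Virgil, \emph{Aeneid} VI
\end{flushright}

\begin{abstract}
\noindent
A short proof is given of Xantcha's theorem that functors from a pointed
algebraic theory to an abelian category are equivalent to additive functors
on the labyrinth category. An explicit basis is found for the arrows of the
labyrinth category, after which the equivalence comes down to matrix
multiplication.
\end{abstract}

\bigskip

\noindent
It has been known since Eilenberg \& Mac Lane \cite{EM} that the value of a
functor on a sum splits into cross-effects. To recover the functor itself,
one must also know the operations between the cross-effects and the relations
among these operations.

Baues, Dreckmann, Franjou \& Pirashvili \cite{BDFP} determined this structure
for functors on free commutative monoids and for polynomial functors on free
abelian groups. Hartl \& Vespa \cite{HV} did so for quadratic functors on any
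pointed algebraic theory, and Hartl, Pirashvili \& Vespa \cite{HPV} for
functors on free algebras over a set operad. Xantcha, having treated free
modules in \cite{Laby}, dealt in \cite{X} with arbitrary functors on an
arbitrary pointed algebraic theory $C$, with generating object $\Omega$. He
defined by generators and relations an additive category $\Laby(C)$, whose
arrows are built from \emph{mazes} $[f,g,\alpha]$. A maze is a span of
surjections of finite sets $X\xleftarrow{f}Y\xrightarrow{g}Z$, together with
an arrow $\alpha\colon\Omega^Z\to\Omega^Y$ of $C$ compatible with $g$. The aim
of this note is a simpler proof of his main theorem.

\begin{mainthm}[Xantcha]
Let $C$ be a pointed algebraic theory and $D$ an abelian category. There is an
equivalence $\Phi\colon\Fun(C,D)\to\Add(\Laby(C),D)$ such that
$$
\Phi(F)(X)=\ce_X F(\Omega,\dots,\Omega),\qquad
\Phi(F)[f,g,\alpha]=F\Big(\De_{y\in Y}\sigma_{f(y)y}\Big)F(\alpha).
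$$
\end{mainthm}

The only earlier proof known to us is that of \cite{X}. It rests on a
Deviation Formula, derived from two counting lemmata of \cite{Laby}, and
verifies the relations of $\Laby(C)$ by cancellation in alternating sums. An
inverse to $\Phi$ is then written down. Showing that it respects composition
takes an iterated form of one of the relations and a calculation with multiple
sums of mazes, and a further calculation shows that it is inverse to $\Phi$.

We work instead in the linearised category $\Z C$, where the cross-effects are
cut out by idempotents $\eps_X$, and make two changes. First, $\eps_X$ is
handled as a product of commuting idempotents. Moving the factors past an
arrow, one at a time, yields the relations with no counting and no
cancellation of signs. Second, we replace the calculations with the inverse by
the observation that a spanning set of mazes is sent to a unitriangular family
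in $\Z C$. This gives the following result, from which Theorem~\ref{S: Main}
follows formally.

\begin{basisthm}
There are isomorphisms
$\Laby(C)(Z,X)\cong\eps_X\,\Z C(\Omega^Z,\Omega^X)\,\eps_Z$, compatible with
composition. These groups are free, with a basis indexed by the
non-degenerate arrows $\Omega^Z\to\Omega^X$ of $C$.
\end{basisthm}

Several ingredients are old. The idempotents are those of \cite{EM},
Section~9; they are also the Boolean case of Solomon's idempotents for the
M\"obius algebra \cite{Solomon}. Computing the arrows between such summands
and concluding by Morita theory is the method of Pirashvili's theorem on
$\Gamma$-groups \cite{Pirashvili}. Related Morita equivalences are studied by
S{\l}omi\'nska \cite{Slominska}, Lack \& Street \cite{LS} and, for simplicial
operators, Warg \cite{Warg}; and Arone, Barthel, Heard \& Sanders \cite{ABHS}
use the analogous summands as generators for excisive functors on spectra.
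The arrow $\hat\gamma$ below is taken from \cite{X}, and our equation
\eqref{E: Expansion} is a special case of the Deviation Formula. What we
contribute is its short derivation, the basis, and the resulting proof. No
result from these papers is assumed.

\section{Pointed Algebraic Theories}

A \textbf{pointed algebraic theory} is a category $C$ with a zero object,
finite coproducts, and an object $\Omega$ such that each object is isomorphic
to the coproduct $\Omega^X$ of a finite set $X$ of copies of $\Omega$. Passing
to an equivalent category, we take the objects of $C$ to be the symbols
$\Omega^X$, one for each finite set $X$. The injections are written
$\iota_x\colon\Omega\to\Omega^X$.

A partial map $f$ from $Y$ to $X$ induces, functorially, an arrow
$f_*\colon\Omega^Y\to\Omega^X$: the composite $f_*\iota_y$ is $\iota_{f(y)}$
where $f$ is defined, and the zero arrow elsewhere. In particular, a subset
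$A\subseteq X$ gives an injection $\iota_A\colon\Omega^A\to\Omega^X$, a
retraction $\rho_A\colon\Omega^X\to\Omega^A$ and an idempotent
$\pi_A=\iota_A\rho_A$, with
$$
\rho_A\iota_A=1,\qquad \pi_A\pi_B=\pi_{A\cap B}.
$$
The ambient set will be clear from the context. From now on, all maps of sets
are total, and $X\sm x$ means $X\sm\{x\}$.

An arrow $\alpha\colon\Omega^Z\to\Omega^Y$ \textbf{lies over} a map
$g\colon Y\to Z$ if each $\alpha\iota_z$ factorises through
$\iota_{g^{-1}(z)}$. In that case, for $B\subseteq Y$, the arrow $\pi_B\alpha$
lies over $g$, and $\rho_B\alpha$ lies over $g|_B$. For such an $\alpha$, and
for any map $f\colon Y\to X$, we have
\begin{equation}\label{E: Slide}
\pi_Af_*=f_*\pi_{f^{-1}(A)}\quad(A\subseteq X),\qquad
\alpha\pi_A=\pi_{g^{-1}(A)}\alpha\quad(A\subseteq Z).
\end{equation}
Indeed, on the summand $y$, both sides of the first equation are
$\iota_{f(y)}$ or the zero arrow, according as $f(y)\in A$ or not. On the
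summand $z$, both sides of the second are $\alpha\iota_z$ or the zero arrow,
according as $z\in A$ or not.

Let $p$ and $q$ denote the projections of $X\times Z$ on $X$ and $Z$. Since
$p_*$ identifies each $\Omega^{X\times\{z\}}$ with $\Omega^X$, every arrow
$\gamma\colon\Omega^Z\to\Omega^X$ can be written
$$
\gamma=p_*\hat\gamma\quad\text{for exactly one }
\hat\gamma\colon\Omega^Z\to\Omega^{X\times Z}\text{ lying over }q.
$$
We call $\hat\gamma$ the \textbf{unfolding} of $\gamma$; in \cite{X} it is
written $\bigoplus_z\gamma\iota_z$. The sets $K\subseteq X\times Z$ with
$\pi_K\hat\gamma=\hat\gamma$ are closed under intersection, so there is a
least one.

\begin{definition}
This least set is the \textbf{support} $S(\gamma)$. The notation
$K\sqsubseteq X\times Z$ means that $K$ is a subset with $p(K)=X$ and
$q(K)=Z$. The arrow $\gamma$ is \textbf{non-degenerate} if
$S(\gamma)\sqsubseteq X\times Z$.
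\end{definition}

In the theory of free modules over a ring, $\gamma$ is a matrix and
$S(\gamma)$ is the set of positions of its non-zero entries. The
non-degenerate matrices are those with no zero row and no zero column.

\section{Idempotents and Cross-Effects}

The category $\Z C$ has the objects of $C$, and for arrows the formal integral
combinations of parallel arrows of $C$. Sums and the symbol $0$ will refer to
this linear structure; a zero arrow of $C$ is a basis element like any other.

The endomorphisms $\pi_{Y\sm y}$ of $\Omega^Y$ are commuting idempotents, and
$\pi_A$ is the product of those with $y\notin A$. For $B\subseteq Y$, put
\begin{equation}\label{E: e}
e_B=\prod_{y\in B}(1-\pi_{Y\sm y})\prod_{y\notin B}\pi_{Y\sm y}
=\sum_{I\subseteq B}(-1)^{|B|-|I|}\pi_I .
\end{equation}
The product shows that the $e_B$ are orthogonal idempotents with sum $1$, and
that
\begin{equation}\label{E: pi e}
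\pi_Ae_B=e_B\pi_A=
\begin{cases}
e_B&\text{if $B\subseteq A$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The idempotent belonging to the whole set receives its own symbol,
$$
\eps_Y=\prod_{y\in Y}(1-\pi_{Y\sm y})\colon\Omega^Y\to\Omega^Y .
$$
The sum in \eqref{E: e} shows that $e_B=\iota_B\eps_B\rho_B$.

\begin{theorem}[The Covering Formula]
For a map $f\colon Y\to X$, put
$c_f=\prod_{x\in X}(1-\pi_{Y\sm f^{-1}(x)})$. Let $\alpha$ lie over
$g\colon Y\to Z$. Then
$$
c_f=\sum_{f(B)=X}e_B,\qquad \eps_Xf_*=f_*c_f,\qquad \alpha\eps_Z=c_g\alpha .
$$
\end{theorem}

\begin{proof}
By \eqref{E: pi e}, the product $c_fe_B$ is $e_B$ if $B$ meets every fibre of
$f$, and $0$ otherwise. Summing over $B$ gives the first equation. For the
other two, move the factors of $\eps_X$ past $f_*$, and those of $\eps_Z$ past
$\alpha$, by \eqref{E: Slide}.
\end{proof}

We record two consequences. If $f$ and $g$ are surjective, then $\eps_Y$ is
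one of the orthogonal summands of $c_f$ and of $c_g$, so
\begin{equation}\label{E: Absorb}
\eps_Xf_*\eps_Y=f_*\eps_Y,\qquad \eps_Y\alpha\eps_Z=\eps_Y\alpha .
\end{equation}
And for any arrow $\gamma=p_*\hat\gamma\colon\Omega^Z\to\Omega^X$ of $C$,
\begin{equation}\label{E: Expansion}
\eps_X\gamma\eps_Z=p_*c_pc_q\hat\gamma
=\sum_{K\sqsubseteq X\times Z}p_*e_K\hat\gamma .
\end{equation}

Now let $D$ be abelian. A functor $F\colon C\to D$ extends uniquely to an
additive functor on $\Z C$, still written $F$, and natural transformations
remain natural.

The \textbf{cross-effect} $\ce_XF((M_x)_{x\in X})$ is the joint kernel of the
arrows obtained by applying $F$ to the retractions of $\coprod_xM_x$ that omit
one summand. Any finite family of objects is, up to isomorphism, of the form
$M_x=\Omega^{f^{-1}(x)}$ for a map $f\colon Y\to X$. As $F(\iota_A)$ is split
monic, $F(\rho_A)$ and $F(\pi_A)$ have the same kernel. The cross-effect is
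therefore the joint kernel of the commuting idempotents
$F(\pi_{Y\sm f^{-1}(x)})$, which is the image of the product of their
complements:
\begin{equation}\label{E: Cross}
\ce_XF\big((\Omega^{f^{-1}(x)})_{x\in X}\big)=\im F(c_f),\qquad
\ce_XF(\Omega,\dots,\Omega)=\im F(\eps_X).
\end{equation}

The \textbf{deviation} in the main theorem, where
$\sigma_{xy}=\iota_x\rho_{\{y\}}$, is by definition an alternating sum over
the sets $I\subseteq Y$. The term for $I$ is the value of $F$ on the arrow
that agrees with $\sigma_{f(y)y}$ on each summand $y\in I$ and is the zero
arrow on the others. That is,
\begin{equation}\label{E: Deviation}
F\Big(\De_{y\in Y}\sigma_{f(y)y}\Big)
=\sum_{I\subseteq Y}(-1)^{|Y|-|I|}F(f_*\pi_I)=F(f_*\eps_Y).
\end{equation}

\section{The Labyrinth Category}

We recall the definition from \cite{X}, in a shorter notation but with the
same numbering of the axioms. There are two kinds of generator:
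\begin{itemize}
\item a \textbf{contraction} $[f]\colon Y\to X$ for each surjection
$f\colon Y\to X$;
\item an \textbf{extension} $[g,\alpha]\colon Z\to Y$ for each surjection
$g\colon Y\to Z$ and each arrow $\alpha\colon\Omega^Z\to\Omega^Y$ of $C$ lying
over $g$.
\end{itemize}
The composite $[f,g,\alpha]=[f][g,\alpha]\colon Z\to X$ is a \textbf{maze}
with middle set $Y$. If $f$ and $g$ remain surjective on $B\subseteq Y$, the
maze has a restriction
$$
[f,g,\alpha]_B=[f|_B,\,g|_B,\,\rho_B\alpha].
$$

\begin{definition}
The \textbf{labyrinth category} $\Laby=\Laby(C)$ is the additive category
whose objects are formal finite direct sums of finite sets, generated by the
contractions and extensions subject to the following axioms.
\begin{enumerate}
\renewcommand{\labelenumi}{\textsc{\roman{enumi}}.}
\item $[f][f']=[ff']$.
\item $[g,\alpha][g',\alpha']=[g'g,\alpha\alpha']$.
\item For an extension $[g,\alpha]\colon Y\to X$ and a contraction
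$[f]\colon Z\to Y$,
$$
[g,\alpha][f]=\sum_K\,[p,q,\hat\gamma]_K,\qquad \gamma=\alpha f_*,
$$
where the sum is over those $K\sqsubseteq X\times Z$ that are contained in
$X\times_YZ=\{(x,z)\mid g(x)=f(z)\}$.
\item Both $[1_X]$ and $[1_X,1]$ are the identity of $X$.
\item $[f,g,h_*\alpha]=[fh,gh,\alpha]$ for a bijection $h\colon Y\to Y'$ and
$\alpha$ lying over $gh$.
\item An extension $[g,\alpha]\colon Z\to Y$ is $0$ if $\alpha$ factorises
through $\iota_A$ for some $A\subsetneq Y$.
\item Let $h$ be the map from $Y=P\sqcup\{y_1,y_2\}$ to $Y'=P\sqcup\{y\}$ that
fixes $P$ and sends $y_1,y_2$ to $y$. For a surjection $g\colon Y'\to Z$ and
$\alpha$ lying over $gh$,
$$
[g,h_*\alpha]=[h,gh,\alpha]+[h,gh,\alpha]_{Y\sm y_1}+[h,gh,\alpha]_{Y\sm y_2}.
$$
\end{enumerate}
\end{definition}

Each non-degenerate arrow $\gamma\colon\Omega^Z\to\Omega^X$ determines a maze
$$
\bas\gamma=[p,q,\hat\gamma]_{S(\gamma)}\colon Z\to X .
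$$

\begin{lemma}\label{L: Span}
The mazes $\bas\gamma$ span $\Laby(Z,X)$.
\end{lemma}

\begin{proof}
Identities and generators are mazes by Axiom \textsc{iv}, and a product of two
mazes is a sum of mazes by Axioms \textsc{i}--\textsc{iii}. So it suffices to
treat a maze $m=[f,g,\alpha]$, which we do by induction on the size of its
middle set $Y$.

Suppose that $(f,g)\colon Y\to X\times Z$ takes the same value at
$y_1\neq y_2$. Then $f=f'h$ and $g=g'h$, with $h$ as in Axiom \textsc{vii}.
Multiplying that axiom on the left by $[f']$ gives
$$
m=[f',g',h_*\alpha]-m_{Y\sm y_1}-m_{Y\sm y_2},
$$
and the three mazes on the right have smaller middle sets.

Otherwise $(f,g)$ is injective, and by Axiom \textsc{v} we may suppose that
$Y\sqsubseteq X\times Z$, with $f$ and $g$ the projections. Then
$\iota_Y\alpha$ lies over $q$, so it is the unfolding $\hat\gamma$ of
$\gamma=f_*\alpha$. Hence $\alpha=\rho_Y\hat\gamma$ and
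$S(\gamma)\subseteq Y$. If $S(\gamma)=Y$, then $m=\bas\gamma$. If not, then
$\alpha=\rho_Y\pi_{S(\gamma)}\hat\gamma$ factorises through
$\Omega^{S(\gamma)}\to\Omega^Y$, and $m=0$ by Axiom~\textsc{vi}.
\end{proof}

Let $E$ be the pre-additive category whose objects are the finite sets, with
$$
E(Z,X)=\eps_X\,\Z C(\Omega^Z,\Omega^X)\,\eps_Z .
$$
Composition is that of $\Z C$, and the identity of $X$ is $\eps_X$.

\begin{lemma}\label{L: Theta}
The assignments $[f]\mapsto f_*\eps_Y$ and $[g,\alpha]\mapsto\eps_Y\alpha$,
where $Y$ is the domain of $f$ and of $g$, define homomorphisms
$\Theta\colon\Laby(Z,X)\to E(Z,X)$ preserving composition and identities.
Moreover,
\begin{equation}\label{E: Theta}
\Theta\big([f,g,\alpha]_B\big)=f_*e_B\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E: Absorb}, the generators are sent to arrows of $E$. The composite
$[f,g,\alpha]_B$ is sent to $f_*\iota_B\eps_B\rho_B\alpha=f_*e_B\alpha$. It
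remains to check the axioms.

\emph{Axioms I, II.} By \eqref{E: Absorb},
$f_*\eps_Yf'_*\eps_Z=(ff')_*\eps_Z$ and
$\eps_X\alpha\eps_Y\alpha'=\eps_X\alpha\alpha'$.

\emph{Axiom III.} The left side is sent to $\eps_X\gamma\eps_Z$, which is
expanded in \eqref{E: Expansion}. Since $\gamma\iota_z=\alpha\iota_{f(z)}$
factorises through $\iota_{g^{-1}(f(z))}$, we have
$\hat\gamma=\pi_{X\times_YZ}\hat\gamma$. By \eqref{E: pi e}, the terms with
$K\not\subseteq X\times_YZ$ vanish. The others form the image of the right
side.

\emph{Axiom IV.} Both generators are sent to $\eps_X$.

\emph{Axioms V, VII.} The Covering Formula gives
$$
\eps_{Y'}h_*\alpha=\sum_{h(B)=Y'}h_*e_B\alpha .
$$
If $h$ is bijective, the only term is $B=Y$, and multiplying by $f_*$ gives
Axiom~\textsc{v}. For the map $h$ of Axiom \textsc{vii}, the terms are $B=Y$,
$Y\sm y_1$ and $Y\sm y_2$, as required.

\emph{Axiom VI.} Here $\eps_Y\alpha=\eps_Y\pi_A\alpha=0$, by \eqref{E: pi e}.
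\end{proof}

\begin{theorem}\label{S: Basis}
The homomorphisms $\Theta\colon\Laby(Z,X)\to E(Z,X)$ are bijective, and the
mazes $\bas\gamma$, for $\gamma\colon\Omega^Z\to\Omega^X$ non-degenerate, form
a basis of $\Laby(Z,X)$.
\end{theorem}

\begin{proof}
As $\gamma$ ranges over $C(\Omega^Z,\Omega^X)$, the elements
$\eps_X\gamma\eps_Z$ span $E(Z,X)$. They lie in the image of $\Theta$ by
\eqref{E: Expansion} and \eqref{E: Theta}, so $\Theta$ is surjective.

For $\gamma$ non-degenerate, \eqref{E: Theta} and \eqref{E: e} give
$$
\Theta\bas\gamma=p_*e_{S(\gamma)}\hat\gamma
=\gamma+\sum_{I\subsetneq S(\gamma)}\pm\,p_*\pi_I\hat\gamma .
$$
The arrow $p_*\pi_I\hat\gamma$ of $C$ has unfolding $\pi_I\hat\gamma$, so its
support lies in $I$. Thus $\Theta\bas\gamma$ is $\gamma$ plus a combination of
arrows of strictly smaller support. Given a finite combination
$\sum n_\gamma\bas\gamma$ with coefficients not all zero, choose $\delta$ of
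maximal support subject to $n_\delta\neq0$. The coefficient of $\delta$ in
$\sum n_\gamma\Theta\bas\gamma$ is then $n_\delta$. So the $\Theta\bas\gamma$
are linearly independent. Together with Lemma~\ref{L: Span}, this shows that
the $\bas\gamma$ form a basis and that $\Theta$ is injective.
\end{proof}

\section{Arbitrary Functors}

For $F\colon C\to D$, let $\Phi(F)(X)=\im F(\eps_X)$. For an arrow
$m\colon Z\to X$ of $\Laby$, let $\Phi(F)(m)$ be the restriction of
$F(\Theta m)$ to these images. By Lemma~\ref{L: Theta}, this defines an
additive functor, which we extend to formal direct sums. A natural
transformation $F\to G$ commutes with the action of every arrow of $\Z C$, and
so restricts to a natural transformation $\Phi(F)\to\Phi(G)$. We obtain a
functor
$$
\Phi\colon\Fun(C,D)\to\Add(\Laby,D).
$$

Its inverse will be composition with a functor $J\colon C\to\Laby$. For
$A\subseteq X$, put
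$$
u_A=\iota_A\eps_A=e_A\iota_A,\qquad v_A=\eps_A\rho_A=\rho_Ae_A .
$$
Then $u_Av_A=e_A$, and since the $e_A$ are orthogonal with sum $1$,
\begin{equation}\label{E: uv}
\sum_{A\subseteq X}u_Av_A=1,\qquad
v_Au_B=\begin{cases}\eps_A&\text{if $A=B$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For $r\colon\Omega^Z\to\Omega^X$ in $\Z C$, the arrow $v_Aru_B$ belongs to
$E(B,A)$. Theorem~\ref{S: Basis} therefore allows us to define
$$
J(\Omega^X)=\bigoplus_{A\subseteq X}A,\qquad
J(r)=\big(\Theta^{-1}(v_Aru_B)\big)_{A\subseteq X,\;B\subseteq Z}.
$$
The first equation in \eqref{E: uv} shows that $J$ preserves composition, and
the second that it preserves identities. So $J\colon\Z C\to\Laby$ is an
additive functor. We use the same letter for its restriction to $C$.

\begin{lemma}\label{L: F}
There is an isomorphism $\Phi(F)J\cong F$, natural in $F\in\Fun(C,D)$.
\end{lemma}

\begin{proof}
By \eqref{E: uv}, the row $(F(u_A))_A$ and the column $(F(v_A))_A$ are inverse
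isomorphisms between
$\Phi(F)J(\Omega^X)=\bigoplus_{A\subseteq X}\im F(\eps_A)$ and $F(\Omega^X)$.
They turn $F(\gamma)$ into the matrix $(F(v_A\gamma u_B))_{A,B}$, which is
$\Phi(F)J(\gamma)$. Being induced by arrows of $\Z C$, they commute with
natural transformations.
\end{proof}

\begin{lemma}\label{L: H}
There is an isomorphism $\Phi(HJ)\cong H$, natural in $H\in\Add(\Laby,D)$.
\end{lemma}

\begin{proof}
Let $m\in\Laby(Z,X)$, for finite sets $Z$ and $X$. Since
$\Theta m=u_X(\Theta m)v_Z$, equation \eqref{E: uv} shows that the matrix
$J(\Theta m)$ has $m$ in position $(X,Z)$ and $0$ elsewhere. Taking $m=1_X$,
we see that $HJ(\eps_X)$ is the projection of $\bigoplus_{A\subseteq X}H(A)$
on the summand $H(X)$. The inclusion of this summand thus identifies $H(X)$
with $\Phi(HJ)(X)$, naturally in $H$. For general $m$, the restriction of
$HJ(\Theta m)$ to these summands is $H(m)$. The identification extends to
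formal direct sums by additivity.
\end{proof}

The main theorem is now in hand.

\begin{theorem}[Xantcha]\label{S: Main}
Let $C$ be a pointed algebraic theory and $D$ an abelian category. There is an
equivalence $\Phi\colon\Fun(C,D)\to\Add(\Laby(C),D)$ such that
$$
\Phi(F)(X)=\ce_X F(\Omega,\dots,\Omega),\qquad
\Phi(F)[f,g,\alpha]=F\Big(\De_{y\in Y}\sigma_{f(y)y}\Big)F(\alpha).
$$
\end{theorem}

\begin{proof}
By Lemmata \ref{L: F} and \ref{L: H}, the functor $H\mapsto HJ$ is
quasi-inverse to $\Phi$. The first formula is \eqref{E: Cross}. The second
follows from $\Theta[f,g,\alpha]=f_*\eps_Y\alpha$ and \eqref{E: Deviation}.
\end{proof}

The proof uses only that $D$ is additive and that its idempotents split.

\begin{example}
Let $C$ be the category of finite pointed sets. An arrow
$\Omega^Z\to\Omega^X$ is a partial map from $Z$ to $X$, and its support is its
graph. The non-degenerate arrows are the $f_*$ with $f$ a total surjection,
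and $\bas{f_*}=[f]$ by Axioms \textsc{iv} and \textsc{v}. By
Theorem~\ref{S: Basis}, $\Laby$ is the free additive category on finite sets
and surjections, and Theorem~\ref{S: Main} becomes Pirashvili's theorem
\cite{Pirashvili}.
\end{example}

\section{Polynomial Functors}

A functor $F$ is \textbf{polynomial} of degree (at most) $n$ if its
cross-effect in $n+1$ variables vanishes. Xantcha's description of these
functors also follows from the Covering Formula.

\begin{theorem}[Xantcha]
Under $\Phi$, the polynomial functors of degree $n$ correspond to the additive
functors that vanish on all sets with more than $n$ elements.
\end{theorem}

\begin{proof}
Let $|X|=n+1$, and let $f\colon Y\to X$ be any map. For $B\subseteq Y$, the
arrows $F(u_B)$ and $F(v_B)$ identify $\im F(e_B)$ with $\Phi(F)(B)$. So
\eqref{E: Cross} and the Covering Formula give
$$
\ce_XF\big((\Omega^{f^{-1}(x)})_{x\in X}\big)=\im F(c_f)
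\cong\bigoplus_{f(B)=X}\Phi(F)(B).
$$
Every set $B$ on the right has more than $n$ elements. Conversely, every set
with more than $n$ elements occurs, as $B=Y$, for a suitable surjection $f$.
\end{proof}

\end{document}
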